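\documentclass[11pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\co}{\colon\,}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Realizing polynomial portraits with slit planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical orbits of a postcritically finite polynomial form a finite
weighted directed graph, its {\em ramification portrait}. Floyd, Kim, Koch,
Parry and Saenz showed that every graph satisfying the evident degree
conditions occurs in this way. We give a short proof of their theorem. We
glue slit planes along a tree, exercising control over just one critical
orbit for each cycle without a critical point, and a single pullback shows
that the resulting map has no Levy cycle.
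\end{abstract}

\section{Introduction}

\noindent
Let $f\co\Chat\to\Chat$ be a polynomial of degree $d\ge2$. Write $C_f$ for
its set of critical points, including $\infty$, and
$P_f=\bigcup_{m\ge1}f^{\circ m}(C_f)$ for its postcritical set. When $P_f$
is finite, $f$ is {\em postcritically finite}. Its {\em ramification
portrait} $\Gamma_f$ then has vertex set $C_f\cup P_f$, and each vertex $v$
has an arrow to $f(v)$ weighted by the local degree of $f$ at $v$. With
weights equal to $1$ suppressed, the portrait of $z\mapsto z^2+i$ is
\[
\xymatrix{0\ar[r]^2 & i\ar[r] & -1+i\ar@/^/[r] & -i\ar@/^/[l]}
\qquad\quad \xymatrix{\infty\ar@(ur,dr)^2}
\]

\medskip

\noindent
The weights obey the Riemann--Hurwitz formula, those entering a given vertex
add up to at most $d$, and $\infty$ is fixed with weight $d$. A graph of this
kind is an {\em abstract polynomial portrait}; the full definition is in
Section~\ref{sec:prelim}. Our purpose is to give a short proof of the
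following theorem of Floyd, Kim, Koch, Parry and Saenz.

\begin{thm}[\cite{FKKPS}]\label{thm:main}
Every abstract polynomial portrait is isomorphic to the ramification portrait
of a postcritically finite polynomial.
\end{thm}

\noindent
As in \cite{FKKPS}, we construct a topological model that has no Levy cycle
and then apply the theorems of Thurston and Levy. The saving is in the model.
The original proof orders all the finite postcritical vertices, using two
types of chains. It builds a finite subdivision rule in three stages, with
separate constructions according to the types of adjacent chains, checks that
the labels are consistent, and excludes Levy cycles by examining iterated
subdivisions.

Most of this control is unnecessary. Only points in cycles without a critical
point can be enclosed by a Levy cycle, and it is enough to isolate one point
in each such cycle. So we prescribe the position of one critical orbit per
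cycle. All other vertices may go wherever they fit, and an exchange argument
shows that they do fit. No subdivision rule is needed, and curves are pulled
back only once.

\smallskip

\noindent{\bf Thurston's theorem.} A {\em Thurston map} is an
orientation-preserving branched covering $f\co\Chat\to\Chat$ of degree at
least $2$ for which $P_f$ is finite. Its portrait is defined as above. We call
$f$ a {\em topological polynomial} if $f^{-1}(\infty)=\{\infty\}$. Thurston
maps $f$ and $F$ are {\em combinatorially equivalent} if
$\phi_0\circ f=F\circ\phi_1$ for orientation-preserving homeomorphisms
$\phi_0,\phi_1$ that agree on $P_f$ and are isotopic relative to $P_f$. In
that case $\phi_1$ restricts to an isomorphism $\Gamma_f\to\Gamma_F$.
Thurston's theorem \cite{DH} describes the obstructions to equivalence with a
rational map. For topological polynomials, Levy \cite{Levy} showed that every
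obstructed map has an obstruction of the following simple form.

\smallskip

\noindent{\bf Levy cycles.} A {\em Levy cycle} for $f$ is a family
$(\delta_j)_{j\in\mathbb Z/n}$ of disjoint, pairwise nonhomotopic simple
closed curves in $\Chat\setminus P_f$ such that, for every $j$,
\begin{itemize}
\item each side of $\delta_j$ contains at least two points of $P_f$, and
\item some component $\delta_j'$ of $f^{-1}(\delta_{j+1})$ is homotopic to
$\delta_j$ in $\Chat\setminus P_f$ and is mapped homeomorphically onto
$\delta_{j+1}$.
\end{itemize}
Apart from standard plane topology, we quote only the following result. See
also \cite[Section 5]{BFH} and \cite[Section 10.3]{Hub}.

\begin{thm*}[Thurston, Levy]
A topological polynomial with no Levy cycle is combinatorially equivalent to
a polynomial.
\end{thm*}

\noindent
The usual hypothesis of a hyperbolic orbifold can be omitted here. A
topological polynomial that fails it has signature $(\infty,\infty)$ or
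$(2,2,\infty)$, and a Thurston map with at most three postcritical points is
always equivalent to a rational map.

\smallskip

\noindent{\bf Notes and references.} Besides the overall strategy, we take
three ideas from \cite[Section 3]{FKKPS}: to make a system of arcs to $\infty$
invariant by listing vertices in the order of their orbits, to cut off the end
of one chain with the critical point that starts the next, and to count
intersections of the arcs with a Levy cycle. The count, which we carry out in
Lemma~\ref{lem:levy}, is a simple case of the method of arcs intersecting
obstructions of Pilgrim and Tan \cite{PT}, and our gluing is close to their
operation of blowing up an arc. The second paragraph of the proof of that
lemma is the argument behind the Levy--Berstein theorem
\cite[Theorem 10.3.9]{Hub}.

Encoding a polynomial covering by a tree is classical; see \cite{LZ}. Our
Lemma~\ref{lem:tree} is a relative version of the fact that all polynomial
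branch data are realizable \cite{Thom}, \cite[Proposition 5.2]{EKS}, and we
prove it directly. Favre and Gauthier \cite[Section 8.6]{FG} had earlier
realized several classes of portraits. The classification of portraits with no
obstructed realization, given for polynomials in \cite{FKKPS} and for
bicritical maps in \cite{SS}, is not treated here.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Abstract portraits.} Consider a finite directed graph $\Gamma$
with exactly one edge $v\to\tau(v)$ leaving each vertex $v$, weighted by a
positive integer $\deg(v)$. A vertex is {\em critical} if $\deg(v)>1$, and
{\em postcritical} if it equals $\tau^{\circ m}(c)$ for some critical $c$ and
some $m\ge1$. Following \cite{FKKPS}, we call $\Gamma$ an {\em abstract
polynomial portrait} of degree $d\ge2$ if
\begin{itemize}
\item each vertex is critical or postcritical,
\item $\sum_v(\deg(v)-1)=2d-2$,
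\item the weights of the edges entering any one vertex total at most $d$, and
\item some vertex, denoted $\infty$, has $\tau(\infty)=\infty$ and
$\deg(\infty)=d$.
\end{itemize}
A cycle of $\tau$ that contains no critical vertex is a {\em non-attractor}.

Fix such a $\Gamma$, and let $V$ be the set of vertices other than $\infty$.
From now on, ``vertex'' means an element of $V$. We have $\tau(V)\subseteq V$
and
\begin{equation}\label{eq:degrees}
\sum_{v\in V}(\deg(v)-1)=d-1,\qquad
\sum_{\tau(v)=w}\deg(v)\le d\quad\text{for all }w\in V.
\end{equation}
We refer to $\tau(v)$ as the {\em color} of $v$.

\smallskip

\noindent{\bf Trees of sheets.} We introduce $d$ symbols, called
{\em sheets}. One of them is the {\em root}. The other $d-1$ are shared out
among the vertices: each $v$ is the {\em parent} of $\deg(v)-1$ sheets, its
{\em children}. A {\em placement} of a set $U\subseteq V$ assigns in turn a
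parent sheet $p(v)$ to each $v\in U$, subject to two rules:
\begin{itemize}
\item[(P1)] distinct vertices of the same color have distinct parents;
\item[(P2)] $p(v)$ is not a child of any vertex of color $\tau(v)$.
\end{itemize}
A vertex or sheet $x$ is {\em below} $y$ if one reaches $y$ from $x$ by
passing to parents one or more times. The placement is a {\em tree on $U$} if
every vertex of $U$ is below the root.

Given a tree on $V$, joining parents to children produces a tree in the usual
sense. Each vertex $v$ is adjacent to $\deg(v)$ sheets, and the vertices
adjacent to any one sheet have distinct colors.

\section{Realizing a portrait by a map without Levy cycles}\label{sec:proof}

An example shows what the proof of Theorem~\ref{thm:main} aims for. The
following portrait has degree $4$ and two non-attractors.
\[
\xymatrix@C=17pt{c_1\ar[r]^2 & a_1\ar[r] & a_2\ar@/^/[r] & a_3\ar@/^/[l]}
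\qquad \xymatrix@C=17pt{c_2\ar[r]^2 & a_4\ar@(ur,dr)}
\qquad\quad \xymatrix{e\ar@(ur,dr)^2}
\qquad\quad \xymatrix{\infty\ar@(ur,dr)^4}
\]

\medskip

\noindent
Here is a suitable tree, with the sheets drawn as squares and the root on top.
\[
\xymatrix@R=11pt@C=20pt{
 & & \square\ar@{-}[dll]\ar@{-}[dl]\ar@{-}[d]\ar@{-}[dr]\ar@{-}[drr] & & \\
a_1 & a_2 & c_2\ar@{-}[d] & c_1\ar@{-}[d] & e\ar@{-}[d]\\
 & & \square\ar@{-}[d] & \square\ar@{-}[d] & \square\\
 & & a_3 & a_4 &
}
\]
The branches containing $a_1,a_2,a_3,a_4$ begin with vertices of colors
$a_2,a_3,a_4,a_1$. The two cyclic orders agree, and this will let us make rays
from the $a_j$ to $\infty$ invariant. The critical point $c_2$ cuts off $a_3$
from the other $a_j$, and $c_1$ cuts off $a_4$; this will exclude Levy cycles.
The position of $e$ is immaterial.

\medskip

We need two lemmas. The first fits in the vertices whose position is
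immaterial.

\begin{lemma}\label{lem:tree}
Suppose we are given a tree on a set $U\subseteq V$ that contains a critical
vertex. Then there is a tree on $V$ in which
\begin{itemize}
\item[(i)] each vertex of $U$ that was a child of the root is still one, and
\item[(ii)] each vertex of $U$ that was below another is still below it.
\end{itemize}
\end{lemma}

\begin{proof}
The number of sheets that (P2) allows to the vertices of color $w$ is
$d-\sum_{\tau(v)=w}(\deg(v)-1)$. By \eqref{eq:degrees} this is at least the
number of such vertices, so the given tree extends to a placement of $V$.
Among the placements of $V$ satisfying (i) and (ii), choose one for which the
set $T$ of vertices and sheets below the root is largest. By (i) and (ii),
$U\subseteq T$. Fix a critical vertex $c\in U$ and a child $s$ of $c$.

Suppose some vertex is not in $T$. Passing repeatedly to parents from it, we
enter a circuit $Z$ disjoint from $T$. By (P2), successive vertices of $Z$
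have different colors, so $Z$ contains a vertex $v$ whose color is not that of
$c$. Make $s$ the parent of $v$. If $s$ already had a child $u$ of the color
of $v$, give $u$ the former parent of $v$. The result is again a placement.

Now all of $Z$ is below $s$, and hence $u$, if it exists, is still below $s$.
No other member of $T$ has changed its parent. So (i) and (ii) still hold,
while $T$ has grown, a contradiction.
\end{proof}

The second lemma is our criterion for the absence of Levy cycles.

\begin{lemma}\label{lem:levy}
Let $f$ be a topological polynomial, let $Q$ be the union of the
non-attractors of $\Gamma_f$, and let $E\subset\C$ be a finite union of
straight rays with $f(E)\subseteq E$. Suppose that each non-attractor contains
a point $b$ that is separated in $\C$ from $Q\setminus\{b\}$ by a connected
unbounded subset of $f^{-1}(E)\setminus E$. Then $f$ has no Levy cycle.
\end{lemma}

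\begin{proof}
Suppose $(\delta_j)_{j\in\mathbb Z/n}$ is a Levy cycle. Replace each
$\delta_j$ by a homotopic simple closed curve for which
$N_j=\#(\delta_j\cap E)$ is least; this number is finite. We will not need the
curves to be disjoint. Homotopies in $\Chat\setminus P_f$ lift, so we still
have curves $\delta_j'$ as in the definition. Since $E\subseteq f^{-1}(E)$,
\[
N_j\le\#(\delta_j'\cap E)\le\#(\delta_j'\cap f^{-1}(E))=N_{j+1}.
\]
The indices are cyclic, so equality holds throughout. Thus no $\delta_j'$
meets $f^{-1}(E)\setminus E$.

Let $P_j$ be the set of postcritical points inside $\delta_j$, or equivalently
inside $\delta_j'$. It has at least two elements. By the argument principle,
the number of preimages inside $\delta_j'$, counted with local degree, is $1$
for a point inside $\delta_{j+1}$ and $0$ for a point outside. So $P_j$
contains no critical point, and $f$ maps $P_j$ injectively into $P_{j+1}$.
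Hence $f^{\circ n}$ permutes each $P_j$, and $\bigcup_jP_j$ is a nonempty
union of non-attractors.

Some $P_j$ therefore contains one of the points $b$ together with another
point of $Q$. The set separating these two points meets the inside of
$\delta_j'$. Being connected and unbounded, it meets $\delta_j'$ itself,
contrary to the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ have $k$ non-attractors. If $k=0$, the sets $A$ and $E$ below are
empty and all requirements on them are vacuous.

\medskip

\noindent\textbf{The chains.} The vertices of a non-attractor are
postcritical, so some critical orbit enters it. For $i\in\mathbb Z/k$, let
$c_i$ be a critical vertex whose orbit enters the $i$th non-attractor in the
fewest steps. List the distinct vertices of this orbit after $c_i$ as a chain
\[
A_i=\bigl(\tau(c_i),\ \tau^{\circ2}(c_i),\ \dots,\ b_i\bigr).
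\]
The last vertex $b_i$ lies in the $i$th non-attractor. The chains are
disjoint, and by the choice of the $c_i$ they contain no critical vertex.
Their union $A$ contains every non-attractor, and $\tau(A)\subseteq A$. Order
$A$ cyclically by writing $A_1,\dots,A_k$ one after another, and let $\rho(a)$
be the successor of $a$. Thus
\begin{equation}\label{eq:rho}
\rho(b_i)=\tau(c_{i+1}),\qquad \rho(a)=\tau(a)\ \text{ for all other }a\in A.
\end{equation}

\medskip

\noindent\textbf{The tree.} We claim that there is a tree on $V$ in which
\begin{itemize}
\item[(T1)] the $c_i$, and the elements of $A$ other than the $b_i$, are
children of the root;
\item[(T2)] each $b_i$ is below $c_{i+1}$.
\end{itemize}
By Lemma~\ref{lem:tree}, it suffices to find such a tree on a subset of $V$
containing a critical vertex. If $k=0$, place any one critical vertex on the
root. Otherwise, place the vertices named in (T1) on the root; their colors
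are distinct by \eqref{eq:rho}. Then place each $b_i$ on a child of $c_{i+1}$.
Since $\tau(b_i)\in A_i$ and $\tau(c_{i+1})\in A_{i+1}$, this is allowed
unless $k=1$ and $b_1,c_1$ have the same color $w$. In that case
\eqref{eq:degrees} gives $\sum_{\tau(v)=w}(\deg(v)-1)\le d-2$, so some
critical vertex $c$ has a color other than $w$. Place $c$ on a child of $c_1$,
and $b_1$ on a child of $c$.

\medskip

\noindent\textbf{Construction of the covering.} Identify $V$ with a subset of
the unit circle so that the cyclic order of $A$ is counterclockwise, and put
$L_v=\{tv:t\ge1\}$ for $v\in V$. Regard each sheet as a copy of $\C$. Working
down the tree from the root, do the following for each vertex $v$: cut the
$\deg(v)$ sheets adjacent to $v$ along $L_{\tau(v)}$, and join the left bank
of each cut to the right bank of the next, cyclically. The tips of these cuts
become a single point $\tilde v$. If $v$ is not critical, this only marks a
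point. No ray is used twice, because the vertices adjacent to a sheet have
distinct colors.

The step for a critical vertex $v$ opens a ray in the sheet $p(v)$ and inserts
a closed topological half-plane, made of the children of $v$. So the surface
remains homeomorphic to a plane throughout. We obtain a plane $X$ and a
branched covering $g\co X\to\C$ of degree $d$, which we use to orient $X$. It
takes $\tilde v$ to $\tau(v)$ with local degree $\deg(v)$, and it has no
critical points other than those among the $\tilde v$.

\medskip

\noindent\textbf{Construction of the map.} For $a\in A$, let $\widetilde L_a$
be the copy of $L_{\tau(a)}$ in the sheet $p(a)$. Since $a$ is not critical,
$\widetilde L_a$ is a whole component of $g^{-1}(L_{\tau(a)})$. These rays are
disjoint, and $\widetilde L_a$ starts at $\tilde a$ and contains no other
point $\tilde v$.

The rays $\widetilde L_a$ have the same cyclic order at infinity as the rays
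$L_a$. To see this, draw rays from the origin that miss $V$ and divide $\C$
into sectors $W_a$, $a\in A$, with $a\in W_a$. Their copies in the root are
never cut. They divide $X$ into sectors $\widetilde W_a$ in the same cyclic
order, where $\widetilde W_a$ is the root's copy of $W_a$ together with
everything inserted into it. By (T1), (T2) and \eqref{eq:rho}, the ray
$\widetilde L_a$ either is the root's copy of $L_{\rho(a)}$ or lies in the
part inserted along that copy. So
$\widetilde L_a\subset\widetilde W_{\rho(a)}$, and $\rho$ preserves the cyclic
order.

By the Schoenflies theorem, there is therefore an orientation-preserving
homeomorphism $h\co\C\to X$ with $h(L_a)=\widetilde L_a$ for all $a\in A$. The
complement of these rays is connected, so we can adjust $h$ there to obtain
$h(v)=\tilde v$ for all $v\in V$. Set $f=g\circ h$ and $f(\infty)=\infty$.
Then $f$ takes each $v\in V$ to $\tau(v)$ with local degree $\deg(v)$, and all
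its finite critical points lie in $V$. Since every vertex is critical or
postcritical, $f$ is a topological polynomial with $\Gamma_f\simeq\Gamma$.

\medskip

\noindent\textbf{Verification that there is no Levy cycle.} Let
$E=\bigcup_{a\in A}L_a$. Since $f(L_a)=L_{\tau(a)}$, we have
$f(E)\subseteq E$. The two banks of the cut made in the root for $c_{i+1}$
form a properly embedded line $\Lambda_i\subset X$. This line lies in the
component of $g^{-1}(E)$ through the critical point $\tilde c_{i+1}$, so it
misses every $\widetilde L_a$. Hence
\[
h^{-1}(\Lambda_i)\subseteq f^{-1}(E)\setminus E.
\]
The line $\Lambda_i$ separates the sheets below $c_{i+1}$ from all other
sheets. By (T1) and (T2), the only element of $A$ below $c_{i+1}$ is $b_i$. So
$h^{-1}(\Lambda_i)$ separates $b_i$ from $A\setminus\{b_i\}$.

Since $A$ contains every non-attractor, Lemma~\ref{lem:levy} shows that $f$
has no Levy cycle. By the theorem of Thurston and Levy, $f$ is combinatorially
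equivalent to a polynomial $F$, and $\Gamma_F\simeq\Gamma_f\simeq\Gamma$.
\end{proof}

\end{document}
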